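\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cg}{\mathbb{C}_g}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{On the existence of $H_\infty$-optimal and passifying output feedback controllers for arbitrary linear systems}
\author{Claude}
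\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a linear system admits a proper, internally stabilizing output feedback controller such that the closed-loop transfer function satisfies the non-strict bound $\|T\|_\infty\le\gamma$. In particular, we determine when the $H_\infty$ infimum is attained. No assumption is made on the feedthrough matrices or on the finite and infinite zeros, and time may be continuous or discrete. The non-strict versions of the classical synthesis inequalities are neither necessary nor sufficient for this problem. We obtain exact conditions by restricting them to a stabilizability quotient and a detectability subspace, and by adding one linear matrix inequality which accounts for internal stability. Well-posedness of the loop is certified separately. Whenever a solution exists, there is one whose order does not exceed that of the plant. The same results hold for the problem of rendering the closed loop positive real.
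\end{abstract}

\section{Introduction}
The $H_\infty$ control problem asks for an internally stabilizing controller which minimizes the norm of a closed-loop transfer function $T$. Most of its theory concerns the strict inequality $\|T\|_\infty<\gamma$. This version was solved with two Riccati equations in \cite{DGKF}, for plants whose feedthrough matrices have full rank and which have no invariant zeros on the imaginary axis. The first assumption was removed in \cite{Sto}, and the second in \cite{Sch92}. In \cite{GA} and \cite{IS}, the strict problem for an arbitrary plant was reduced to three linear matrix inequalities (LMIs).

These results determine the infimum $\gamma^\star$ of the achievable norms, but not whether an optimal controller exists. For this one has to solve the non-strict problem $\|T\|_\infty\le\gamma$, about which much less is known. Under the regularity assumptions above, optimal solutions were described in \cite{GLDKS}. The state feedback problem at optimality was studied in \cite{Sch94}. Zeros on the imaginary axis were treated for special classes of plants in \cite{HSK}, and the optimal value for plants with scalar channels was analyzed in \cite{WES}. The case $\gamma=0$ is the disturbance decoupling problem with stability, solved for arbitrary plants in \cite{SW}. The closest general result is that of Willems and Trentelman \cite{WT}, who characterized non-strict dissipativity synthesis by two dissipation inequalities and a coupling condition. Their general theorem concerns controllable behaviors and arbitrary interconnections, and they obtain proper feedback controllers under further assumptions on the plant.

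The situation is similar when $T$ is required to be positive real. The solution in \cite{SKS} imposes strictness at all frequencies, including infinity, and therefore excludes every strictly proper closed loop. In the related negative imaginary problem, the passage to non-strict conditions is left open in \cite{DP}.

One might expect that it suffices to replace the strict inequalities of \cite{GA,IS} by non-strict ones. A non-strict elimination lemma is available \cite{MHESH}, and the gap between strict and non-strict synthesis LMIs is discussed in \cite{ZPT}. However, the relaxed inequalities fail in both directions. They are not necessary, because an optimal closed loop may have no finite storage function. They are not sufficient, because they allow undamped hidden modes. To the best of our knowledge, neither a solvability criterion nor a bound on the controller order has been available for an arbitrary plant.

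In this paper we provide both, for the $H_\infty$ and the positive real problem at once. If the control does not feed through to the measurement, solvability is equivalent to the feasibility of one explicit system of LMIs, whose size is linear in the dimensions of the plant (Theorem~\ref{th:main}). In the general case we add further LMIs, together with a determinant condition which holds either for almost all of their solutions or for none (Theorem~\ref{th:wp}). The proofs are constructive, and they yield a controller whose order is at most that of the plant.

Several of our tools are classical. We use Parrott's theorem \cite{Par,DKW}, whose role in LMI synthesis is well known \cite{Pac}, and a variant of the change of variables of \cite{SGC}. Building a realization on the space defined by a Gram matrix is a standard device of interpolation theory \cite{KKY}. Well-posedness is encoded by a static gain, as is done for disturbance decoupling in \cite{SW,PN}; for that problem, \cite{PN} shows that this condition is independent of the stability requirement. The main new ingredients are the stability inequality (\ref{eq:stab}) and the correspondence between controllers and models in Section~\ref{sec:models}.

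{\bf Notation.} Matrices are real, and they may be empty. Vectors are complex when eigenvalues are discussed, and quadratic forms are then extended to Hermitian forms. We write $|\cdot|$ for the Euclidean norm and $N^\dagger$ for the Moore--Penrose inverse of $N$. A contraction is a matrix of spectral norm at most one. Inequalities between symmetric matrices are in the semidefinite order.

\section{Problem statements}
Let $\mathcal D$ be the derivative in continuous time and the forward shift in discrete time. Accordingly, let $\Cg$ be the open left half-plane or the open unit disc. A square matrix is \emph{stable} if its eigenvalues lie in $\Cg$. The plant is
\[
\mathcal Dx=Ax+Bu+Hw,\qquad y=Cx+D_yu+G_yw,\qquad z=Ex+D_zu+G_zw,
\]
with state $x\in\cX=\R^n$, control $u$, measurement $y$, exogenous input $w\in\R^q$ and performance output $z\in\R^r$. A controller is a system
\[
\mathcal Dx_c=A_cx_c+B_cy,\qquad u=C_cx_c+D_cy
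\]
of any finite order. The loop is \emph{well posed} if $I-D_cD_y$ is non-singular. In this case the controller can be rewritten in terms of $\tilde y=y-D_yu=Cx+G_yw$ as
\begin{equation}\label{eq:ctr}
\mathcal Dx_c=\tilde Ax_c+\tilde B\tilde y,\qquad u=\tilde Cx_c+K\tilde y,
\end{equation}
where $K=(I-D_cD_y)^{-1}D_c$ and $I+KD_y=(I-D_cD_y)^{-1}$. Conversely, if $I+KD_y$ is non-singular, then (\ref{eq:ctr}) arises from the well-posed controller
\begin{equation}\label{eq:shift}
\mat{C_c&D_c}=(I+KD_y)^{-1}\mat{\tilde C&K},\qquad A_c=\tilde A-\tilde BD_yC_c,\qquad B_c=\tilde B(I-D_yD_c).
\end{equation}
The closed loop is
\begin{equation}\label{eq:cl}
\mat{\mathcal Dx\\ \mathcal Dx_c\\ z}=
\left[\begin{array}{cc|c}
A+BKC&B\tilde C&H+BKG_y\\
\tilde BC&\tilde A&\tilde BG_y\\ \hline
E+D_zKC&D_z\tilde C&G_z+D_zKG_y
\end{array}\right]\mat{x\\ x_c\\ w},
\end{equation}
and its transfer function is denoted by $T$. The controller is \emph{stabilizing} if the loop is well posed and the state matrix of (\ref{eq:cl}) is stable.

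\begin{problem}[Non-strict $H_\infty$ control]\label{p1}
Find a stabilizing controller such that $\|T\|_\infty\le1$.
\end{problem}

\begin{problem}[Positive real control]\label{p2}
Let $q=r$. Find a stabilizing controller such that $T(\lambda)+T(\lambda)^*\ge0$ on the boundary of $\Cg$.
\end{problem}

The bound $\|T\|_\infty\le\gamma$ with $\gamma>0$ reduces to Problem~\ref{p1} on dividing $E$, $D_z$ and $G_z$ by $\gamma$. We assume that $(A,B)$ is stabilizable and $(C,A)$ is detectable, since otherwise no stabilizing controller exists. We make no other assumption.

\section{Geometric background}
A subspace $\cV\subseteq\cX$ is \emph{output nulling} if $(A+BF)\cV\subseteq\cV$ and $(E+D_zF)\cV=0$ for some $F$. A subspace $\cS\subseteq\cX$ is \emph{input containing} if $(A+GC)\cS\subseteq\cS$ and $\im(H+GG_y)\subseteq\cS$ for some $G$. The matrices $F$ and $G$ are called \emph{friends}. We call the pair $(\cS,\cV)$ \emph{admissible} if the friends can be chosen so that $A+BF$ and $A+GC$ are stable. No inclusion between $\cS$ and $\cV$ is required. An admissible pair remains so if $\cS$ is replaced by $\cX$, or $\cV$ by $0$.

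The \emph{transposed plant} is obtained by the substitution
\[
(A,B,H,C,E,D_y,D_z,G_y,G_z)\to(A^\top,C^\top,E^\top,B^\top,H^\top,D_y^\top,G_y^\top,D_z^\top,G_z^\top).
\]
If $(\cS,\cV)$ is admissible, then $(\cV^\perp,\cS^\perp)$ is admissible for the transposed plant.

Let $\cV_g^\star$ be the set of initial states from which, with $w=0$, some control keeps $z$ at zero and makes $x$ converge to zero. Let $\cS_g^\star$ be the orthogonal complement of the corresponding subspace of the transposed plant. These are the largest stabilizability output nulling subspace and the smallest detectability input containing subspace. Under our standing assumptions $(\cS_g^\star,\cV_g^\star)$ is admissible; see \cite{TSH,SW} and \cite[Secs.~III and VI]{PN}.

We attach some matrices to an admissible pair. Let $\ell=\dim\cS$ and $k=n-\dim\cV$. Choose $S\in\R^{n\times\ell}$ with $\im S=\cS$ and $Q\in\R^{k\times n}$ with $\ker Q=\cV$. We take $S=I$ if $\cS=\cX$, and $Q=I$ if $\cV=0$. Let $\smat{R_0\\ R_w}$ be a basis matrix of $\ker\mat{CS&G_y}$, and let $\smat{L_0\\ L_z}$ be a basis matrix of $\ker\mat{B^\top Q^\top&D_z^\top}$. Define $R_1,R_z,L_1,L_w$ by
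\begin{equation}\label{eq:data}
\begin{aligned}
SR_1&=ASR_0+HR_w,& R_z&=ESR_0+G_zR_w,\\
Q^\top L_1&=A^\top Q^\top L_0+E^\top L_z,\qquad& L_w&=H^\top Q^\top L_0+G_z^\top L_z.
\end{aligned}
\end{equation}
The matrix $R_1$ exists because $ASR_0+HR_w=(A+GC)SR_0+(H+GG_y)R_w$, and $L_1$ exists by duality. If $x_1=Ax_0+Bu+Hw$ and $z=Ex_0+D_zu+G_zw$, then
\begin{equation}\label{eq:left}
L_0^\top Qx_1+L_z^\top z=L_1^\top Qx_0+L_w^\top w,
\end{equation}
whatever the value of $u$.

\section{Models of the closed loop}\label{sec:models}
A \emph{realization} of order $\nu$ is a matrix $M\in\R^{(\nu+r)\times(\nu+q)}$, regarded as the system $\smat{\mathcal D\xi\\ z}=M\smat{\xi\\ w}$. It is \emph{stable} if its upper left $\nu\times\nu$ block is stable. Its \emph{graph} is the set of quadruples $(\xi_0,\xi_1,w,z)$ with $\smat{\xi_1\\ z}=M\smat{\xi_0\\ w}$.

A \emph{model} over an admissible pair $(\cS,\cV)$ is a realization $M$ together with matrices $\Phi\in\R^{\nu\times\ell}$ and $\Psi\in\R^{k\times\nu}$ such that
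\begin{align}
\Psi\Phi&=QS,\tag{M1}\\
M\mat{\Phi R_0\\ R_w}&=\mat{\Phi R_1\\ R_z},\tag{M2}\\
M^\top\mat{\Psi^\top L_0\\ L_z}&=\mat{\Psi^\top L_1\\ L_w}.\tag{M3}
\end{align}
Condition (M3) says that $L_0^\top\Psi\xi_1+L_z^\top z=L_1^\top\Psi\xi_0+L_w^\top w$ on the graph of $M$. A matrix $K$ is a \emph{gain} of the model if
\begin{equation}\label{eq:gain}
\diag(\Psi,I)\,M\,\diag(\Phi,I)=P_K,\qquad
P_K:=\mat{Q(A+BKC)S&Q(H+BKG_y)\\ (E+D_zKC)S&G_z+D_zKG_y}.
\end{equation}
These notions are self-dual: $(M^\top,\Psi^\top,\Phi^\top)$ is then a model of the transposed plant over $(\cV^\perp,\cS^\perp)$, with gain $K^\top$. The first lemma rests on the same fact as \cite[Lemma~3.2]{SW}.

\begin{lemma}\label{lem:gain}
Every model has a gain.
\end{lemma}
\begin{proof}
Let $N=\diag(\Psi,I)M\diag(\Phi,I)-P_0$. From (M1)--(M3) and (\ref{eq:data}) we obtain $N\smat{R_0\\ R_w}=0$ and $N^\top\smat{L_0\\ L_z}=0$. Hence $N$ vanishes on $\ker\mat{CS&G_y}$, and its image lies in $\im\smat{QB\\ D_z}$. Therefore $K=\smat{QB\\ D_z}^\dagger N\mat{CS&G_y}^\dagger$ satisfies (\ref{eq:gain}).
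\end{proof}

\begin{lemma}\label{lem:nec}
Let (\ref{eq:ctr}) be a stabilizing controller. Every minimal realization of $T$ is part of a stable model over $(\cS_g^\star,\cV_g^\star)$ with gain $K$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ and $\mathcal N$ be the reachable and the unobservable subspace of (\ref{eq:cl}). The free motion from $(x,x_c)\in\mathcal N$ has $z=0$ and converges to zero, so that $x\in\cV_g^\star$. The same argument for the transposed closed loop shows that the first component of every vector of $\mathcal R^\perp$ lies in $(\cS_g^\star)^\perp$. Thus $\cS_g^\star\oplus0\subseteq\mathcal R$.

Up to similarity, the given minimal realization $M$ is the one induced by (\ref{eq:cl}) on $\mathcal R/(\mathcal R\cap\mathcal N)$, and it is stable. Let $\Phi$ send $v\in\R^\ell$ to the class of $(Sv,0)$, and let $\Psi$ send the class of $(x,x_c)$ to $Qx$. Both maps are well defined by the previous paragraph, and (M1) holds. When $x_c=0$ we have $u=K\tilde y$, which gives (\ref{eq:gain}). When also $\tilde y=0$, we have $u=0$ and $\mathcal Dx_c=0$, which gives (M2). Finally, (M3) follows from (\ref{eq:left}).
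\end{proof}

To recover a controller from a model, we restore the missing states and keep them stable.

\begin{lemma}\label{lem:ext}
Let $(M,\Phi,\Psi)$ be a stable model of order $\nu$ over $(\cS,\cV)$ with gain $K$. There is a stable model $(M',\Phi',\Psi')$ over $(\cS,0)$ with the same transfer function and the same gain. Its order is $\nu+\dim\ker\Phi+\dim\cV$, and $\rank\Psi'=\rank\Psi+\dim\cV$.
\end{lemma}
\begin{proof}
Let $F$ and $G$ be friends such that $A+BF$ and $A+GC$ are stable.

We first make $\Phi$ injective. Define $A_S$ and $H_S$ by $SA_S=(A+GC)S$ and $SH_S=H+GG_y$. Then $A_S$ is stable and $R_1=A_SR_0+H_SR_w$. Take $\Lambda>0$ with $A_S^\top\Lambda+\Lambda A_S<0$ in continuous time, or $A_S^\top\Lambda A_S<\Lambda$ in discrete time. Let $J$ be a basis matrix of $\ker\Phi$ with $J^\top\Lambda J=I$, and set $J^\sharp=J^\top\Lambda$. The matrix $J^\sharp A_SJ$ is stable, because it has negative definite symmetric part in continuous time and norm less than one in discrete time. Since $I-JJ^\sharp$ vanishes on $\ker\Phi$, it equals $N\Phi$ for some $N$. Append to $M$ a state $\theta$ with
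\[
\mathcal D\theta=J^\sharp\bigl(A_S(N\xi+J\theta)+H_Sw\bigr),
\]
and replace $\Phi$ and $\Psi$ by $\smat{\Phi\\ J^\sharp}$ and $\mat{\Psi&0}$. The state $\theta$ affects neither $\xi$ nor $z$. Hence stability, the transfer function, (M1), (M3) and (\ref{eq:gain}) are preserved. So is (M2), because
\[
J^\sharp\bigl(A_S(N\Phi+JJ^\sharp)R_0+H_SR_w\bigr)=J^\sharp R_1.
\]
After adding these $\dim\ker\Phi$ states, we may thus assume that $\Phi$ is injective.

We now restore $\cV$. Define $A_V$ and $E_V$ by $A_VQ=Q(A+BF)$ and $E_VQ=E+D_zF$. By (\ref{eq:data}) we have $L_0^\top A_V+L_z^\top E_V=L_1^\top$. Therefore (M3) implies that, for some $U$,
\begin{equation}\label{eq:U}
\diag(\Psi,I)\,M=\mat{A_V\Psi&QH\\ E_V\Psi&G_z}+\mat{QB\\ D_z}U.
\end{equation}
Multiply (\ref{eq:U}) on the right by $\diag(\Phi,I)$ and compare with (\ref{eq:gain}). We find that
\[
U_0:=\mat{(KC-F)S&KG_y}-U\diag(\Phi,I)
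\]
satisfies $\smat{QB\\ D_z}U_0=0$. Adding $U_0\diag(\Phi^\dagger,I)$ to $U$ preserves (\ref{eq:U}) and, since $\Phi^\dagger\Phi=I$, makes $U_0=0$.

Consider the space $\mathcal W=\{(x,\xi):Qx=\Psi\xi\}$, whose dimension exceeds the order of $M$ by $\dim\cV$. Define $M'$ by
\[
u=Fx+U\mat{\xi\\ w},\qquad \mathcal Dx=Ax+Bu+Hw,\qquad \mat{\mathcal D\xi\\ z}=M\mat{\xi\\ w}.
\]
For $(x,\xi)\in\mathcal W$, equation (\ref{eq:U}) gives $Q\,\mathcal Dx=\Psi\,\mathcal D\xi$ and $z=Ex+D_zu+G_zw$. Hence $M'$ is a realization with state space $\mathcal W$, and its transfer function is that of $M$. Its state map acts as $A+BF$ on the invariant subspace $\cV\oplus0$, and as the state matrix of $M$ on the quotient. Thus $M'$ is stable.

Let $\Phi'v=(Sv,\Phi v)$ and $\Psi'(x,\xi)=x$. Then $\Psi'\Phi'=S$ and $\im\Psi'=Q^{-1}\im\Psi$. Condition (M3) follows from (\ref{eq:left}), written for the pair $(\cS,0)$. At the state $\Phi'v$, the identity $U_0=0$ gives $u=K(CSv+G_yw)$. This proves (\ref{eq:gain}) and, together with (M2) for $M$, it proves (M2) for $M'$.
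\end{proof}

\begin{theorem}\label{th:ctr}
Let $(M,\Phi,\Psi)$ be a stable model of order $\nu$ over an admissible pair. Suppose that it has a gain $K$ such that $I+KD_y$ is non-singular. Then the transfer function of $M$ is the closed-loop transfer function of a stabilizing controller of order $n+\nu-\rank\Phi-\rank\Psi$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:ext} gives a model over $(\cS,0)$. Its transpose is a model over $(\cX,\cS^\perp)$, to which we apply Lemma~\ref{lem:ext} again. Transposing back, we obtain a stable model $(\bar M,\bar\Phi,\bar\Psi)$ over $(\cX,0)$, with the transfer function of $M$ and with gain $K$. Its order is
\[
\nu+(\ell-\rank\Phi)+(n-k)+(k-\rank\Psi)+(n-\ell)=2n+\nu-\rank\Phi-\rank\Psi.
\]
Since $\bar\Psi\bar\Phi=I$, there are state coordinates $(x,x_c)$ in which $\bar\Phi=\smat{I\\ 0}$ and $\bar\Psi=\mat{I&0}$. By (\ref{eq:gain}), the block of $\bar M$ from $(x,w)$ to $(\mathcal Dx,z)$ is as in (\ref{eq:cl}). By (M2), the block from $(x,w)$ to $\mathcal Dx_c$ vanishes on $\ker\mat{C&G_y}$, so it has the form $\tilde B\mat{C&G_y}$. Dually, by (M3), the block from $x_c$ to $(\mathcal Dx,z)$ has the form $\smat{B\\ D_z}\tilde C$. Call the remaining block $\tilde A$. Then $\bar M$ is the matrix in (\ref{eq:cl}), and (\ref{eq:shift}) gives the controller.
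\end{proof}

\section{Dissipative realizations}
The two problems and the two time domains can be treated together. To a quadruple $(\xi_0,\xi_1,w,z)$ we associate its \emph{scattering coordinates}
\begin{align*}
(\xi_-,\xi_+)&=\begin{cases}(\xi_0,\ \xi_1)&\text{in discrete time},\\ \frac1{\sqrt2}(\xi_0-\xi_1,\ \xi_0+\xi_1)&\text{in continuous time},\end{cases}\\
(e_-,e_+)&=\begin{cases}(w,\ z)&\text{in Problem \ref{p1}},\\ \frac1{\sqrt2}(z+w,\ z-w)&\text{in Problem \ref{p2}}.\end{cases}
\end{align*}
Let $\delta(\xi_0,\xi_1)=|\xi_+|^2-|\xi_-|^2$, which equals $|\xi_1|^2-|\xi_0|^2$ or $2\xi_0^\top\xi_1$. Let $\sigma(w,z)=|e_-|^2-|e_+|^2$, which equals $|w|^2-|z|^2$ or $2w^\top z$. In all cases $\delta$ is convex in $\xi_1$, $\sigma$ is concave in $z$, and $\sigma(0,z)\le0$.

A realization is \emph{dissipative} if $\delta\le\sigma$ on its graph. We use the Kalman--Yakubovich--Popov lemma in the following standard form \cite{Wil,Ran}. The transfer function of a stable dissipative realization satisfies the frequency inequality of the problem at hand. Conversely, a stable proper rational matrix which satisfies that inequality has a minimal realization that is dissipative.

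The \emph{scattering graph} of a matrix $N$ is the set of quadruples with $\smat{\xi_+\\ e_+}=N\smat{\xi_-\\ e_-}$.

\begin{lemma}\label{lem:scat}
{\rm(a)} The graph of a dissipative realization $M$ is the scattering graph of a contraction $N$. The graph of $M^\top$ is then the scattering graph of $N^\top$.

{\rm(b)} A contraction $N$ arises in this way from a stable dissipative realization if and only if zero is the only complex vector of its scattering graph such that
\begin{equation}\label{eq:bad}
w=0\quad\text{and}\quad \xi_-=\mu\,\xi_+\ \text{ for some }|\mu|\le1.
\end{equation}
\end{lemma}
\begin{proof}
(a) The graph has dimension $\nu+q$, and $|\xi_+|^2+|e_+|^2\le|\xi_-|^2+|e_-|^2$ holds on it. It therefore projects bijectively onto the coordinates $(\xi_-,e_-)$, and it defines a contraction $N$. Let $(\pi_0,\pi_1,\zeta,\omega)$ be a quadruple of the transposed dimensions, with scattering coordinates $\pi_\mp,f_\mp$. Direct expansion gives
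\begin{equation}\label{eq:pair}
\pi_0^\top\xi_1+\zeta^\top z-\pi_1^\top\xi_0-\omega^\top w
=\pi_-^\top\xi_++f_-^\top e_+-\pi_+^\top\xi_--f_+^\top e_-.
\end{equation}
The annihilator of the graph of $M$ under this pairing is the graph of $M^\top$ by the left-hand side. It is the scattering graph of $N^\top$ by the right-hand side.

(b) The scattering graph of $N$ has dimension $\nu+q$, and $\delta\le\sigma$ holds on it. For $\mu=0$ in discrete time, and for $\mu=-1$ in continuous time, (\ref{eq:bad}) reads $w=0$, $\xi_0=0$. There is no such non-zero vector exactly when this subspace is the graph of a realization. For the other values of $\mu$, condition (\ref{eq:bad}) reads $w=0$, $\xi_1=\lambda\xi_0$, with $\lambda=1/\mu$ in discrete time and $\lambda=(1-\mu)/(1+\mu)$ in continuous time. These values of $\lambda$ fill the complement of $\Cg$.
\end{proof}

\section{Problem solution}
From now on the matrices in (\ref{eq:data}) refer to the pair $(\cS_g^\star,\cV_g^\star)$. Taking scattering coordinates column by column, we define $R_\mp,\hat R_\mp,L_\mp,\hat L_\mp$ by
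\[
(R_0,R_1,R_w,R_z)\mapsto(R_-,R_+,\hat R_-,\hat R_+),\qquad
(L_0,L_1,L_z,L_w)\mapsto(L_-,L_+,\hat L_-,\hat L_+).
\]
For symmetric $X\in\R^{\ell\times\ell}$ and $Y\in\R^{k\times k}$, let
\begin{align*}
\Delta_R&=R_-^\top XR_--R_+^\top XR_++\hat R_-^\top\hat R_--\hat R_+^\top\hat R_+,&
\Delta&=\diag(\Delta_L,\Delta_R),\\
\Delta_L&=L_-^\top YL_--L_+^\top YL_++\hat L_-^\top\hat L_--\hat L_+^\top\hat L_+,&
W&=\mat{Y&QS\\ (QS)^\top&X}.
\end{align*}
For instance, in the continuous-time Problem~\ref{p1} we have $\Delta_R=R_w^\top R_w-R_z^\top R_z-R_0^\top XR_1-R_1^\top XR_0$. We also need the constant matrices $\Xi_-=\diag(L_+,R_-)$ and $\Xi_+=\diag(L_-,R_+)$, and
\[
\mat{\Omega_w\\ \Omega_z}=\mat{L_w&R_w\\ L_z&R_z}\ \text{ in Problem \ref{p1}},\qquad
\mat{\Omega_w\\ \Omega_z}=\mat{-L_z&R_w\\ L_w&R_z}\ \text{ in Problem \ref{p2}}.
\]
Consider the following LMIs in the symmetric matrices $X,Y,Z$ and the scalar $\tau$:
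\begin{description}
\item[(i)] $\Delta\ge0$ and $W\ge0$;
\item[(ii)] $0\le Z\le W$ and
\begin{equation}\label{eq:stab}
\mat{\Delta+\Omega_w^\top\Omega_w+\Xi_-^\top Z\,\Xi_--\Xi_+^\top Z\,\Xi_+&\Xi_-^\top W&\Omega_z^\top\\
W\Xi_-&\tau I&0\\ \Omega_z&0&\tau I}\ge0.
\end{equation}
\end{description}

We first explain how these matrices relate to models. Let $\Phi$ and $\Psi$ satisfy (M1), and put
\begin{equation}\label{eq:gram}
\Gamma=\mat{\Psi^\top&\Phi},\qquad X=\Phi^\top\Phi,\qquad Y=\Psi\Psi^\top,
\end{equation}
so that $W=\Gamma^\top\Gamma$. Let $a_\mp=\smat{\Phi R_\mp\\ \hat R_\mp}$ and $b_\mp=\smat{\Psi^\top L_\mp\\ \hat L_\mp}$. Then
\begin{equation}\label{eq:ab}
\Delta_R=a_-^\top a_--a_+^\top a_+,\qquad \Delta_L=b_-^\top b_--b_+^\top b_+,\qquad b_-^\top a_+=b_+^\top a_-.
\end{equation}
The last identity follows from (\ref{eq:pair}), (M1) and (\ref{eq:left}) with $u=0$. By Lemma~\ref{lem:scat}(a), a dissipative realization satisfies (M2) and (M3) if and only if its contraction satisfies
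\begin{equation}\label{eq:int}
Na_-=a_+,\qquad N^\top b_-=b_+.
\end{equation}
Lemma~\ref{lem:par} in the Appendix studies the contractive solutions of (\ref{eq:int}). It identifies a subspace $\cF$ that lies in the scattering graph of every solution, and it provides a solution that is isometric only on $\cF$. In the present notation, $\cF$ consists of the quadruples with
\begin{equation}\label{eq:F}
\xi_-=\Gamma\Xi_-\eta,\qquad \xi_+=\Gamma\Xi_+\eta,\qquad w=\Omega_w\eta,\qquad z=\Omega_z\eta,\qquad \eta\in\ker\Delta.
\end{equation}
Thus $\cF$ describes the lossless motions that no choice of $N$ can avoid. Condition {\bf(ii)} is a Lyapunov inequality for these motions.

\begin{lemma}\label{lem:onlyif}
Let $(M,\Phi,\Psi)$ be a stable dissipative model. Then the matrices $X,Y$ in (\ref{eq:gram}) satisfy {\bf(i)} and {\bf(ii)} for some $Z$ and $\tau$.
\end{lemma}
\begin{proof}
Condition {\bf(i)} follows from $W=\Gamma^\top\Gamma$, (\ref{eq:ab}) and (\ref{eq:int}).

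The part of the graph of $M$ on which $w=0$ has dimension $\nu$. By Lemma~\ref{lem:scat}(b) with $\mu=0$, it is parameterized by $\xi_-$, say $\xi_+=A_0\xi_-$ and $z=C_0\xi_-$. By the same lemma with $\mu\ne0$, the eigenvalues of $A_0$ lie in the open unit disc. Let $\Lambda>0$ solve $\Lambda-A_0^\top\Lambda A_0=I$.

Set $\Delta_w=\Delta+\Omega_w^\top\Omega_w\ge0$. For an arbitrary $\eta$, define
\[
\xi=\Gamma\Xi_-\eta,\qquad d_1=\Gamma\Xi_+\eta-A_0\xi,\qquad d_2=\Omega_z\eta-C_0\xi.
\]
If $\Delta_w\eta=0$, the quadruple (\ref{eq:F}) has $w=0$, and it lies in the graph of $M$ by Lemma~\ref{lem:par}(a). In that case $d_1=0$ and $d_2=0$. Hence there is $c>0$ such that $|d_1|^2+|d_2|^2\le c\,\eta^\top\Delta_w\eta$ for all $\eta$. There is also $c'>0$ such that
\[
\xi^\top\Lambda\xi-(A_0\xi+d_1)^\top\Lambda(A_0\xi+d_1)
=|\xi|^2-2d_1^\top\Lambda A_0\xi-d_1^\top\Lambda d_1\ge\tfrac12|\xi|^2-c'|d_1|^2.
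\]
Take $\varepsilon>0$ with $\varepsilon\Lambda\le I$ and $\varepsilon cc'\le\frac12$, and let $Z=\varepsilon\,\Gamma^\top\Lambda\Gamma$. Then $0\le Z\le W$. The quadratic form of the upper left block of (\ref{eq:stab}) is at least $\frac12(\varepsilon|\xi|^2+\eta^\top\Delta_w\eta)$. For $\tau$ large enough, $\tau$ times this quantity dominates
\[
|W\Xi_-\eta|^2+|\Omega_z\eta|^2=|\Gamma^\top\xi|^2+|C_0\xi+d_2|^2.
\]
A Schur complement now gives (\ref{eq:stab}).
\end{proof}

\begin{lemma}\label{lem:if}
Let {\bf(i)} and {\bf(ii)} hold, and write $W=\Gamma^\top\Gamma$ with $\Gamma=\mat{\Psi^\top&\Phi}$ of full row rank. There is a stable dissipative realization $M$ such that $(M,\Phi,\Psi)$ is a model.
\end{lemma}
\begin{proof}
The factorization of $W$ gives (M1) and (\ref{eq:gram}). By {\bf(i)} and (\ref{eq:ab}), Lemma~\ref{lem:par}(b) applies. Let $N$ be the contraction that it provides. In view of (\ref{eq:int}), it suffices to verify the condition of Lemma~\ref{lem:scat}(b).

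Take a vector of the scattering graph of $N$ which satisfies (\ref{eq:bad}). For this vector $\delta\ge0\ge\sigma$. Since $N$ is a contraction, we also have $\delta\le\sigma$. Hence $\delta=\sigma$, which means that $N$ preserves the norm of $(\xi_-,e_-)$. By the choice of $N$, the vector has the form (\ref{eq:F}), with $\Delta\eta=0$ and $\Omega_w\eta=0$.

Since $0\le Z\le W$, we can write $Z=\Gamma^\top Z_0\Gamma$ with $Z_0\ge0$. The value of the form (\ref{eq:stab}) at $(\eta,0,0)$ is
\[
\xi_-^*Z_0\xi_--\xi_+^*Z_0\xi_+=(|\mu|^2-1)\,\xi_+^*Z_0\xi_+\le0.
\]
Therefore $(\eta,0,0)$ lies in the kernel of the matrix in (\ref{eq:stab}). Its second block row gives $\Gamma^\top\xi_-=0$, so that $\xi_-=0$. Its third block row gives $z=0$. Together with $w=0$ this yields $(\xi_-,e_-)=0$, and the vector is zero.
\end{proof}

\begin{theorem}\label{th:main}
Let $D_y=0$. Problem~\ref{p1} (respectively, Problem~\ref{p2}) is solvable if and only if the LMIs {\bf(i)} and {\bf(ii)} are feasible. Every feasible point yields a solution of order
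\begin{equation}\label{eq:order}
n+\rank W-\rank X-\rank Y\ \le\ n.
\end{equation}
\end{theorem}
\begin{proof}
{\bf(If).} Lemma~\ref{lem:if} gives a stable dissipative model of order $\rank W$, with $\rank\Phi=\rank X$ and $\rank\Psi=\rank Y$. Its transfer function meets the specification, and it has a gain by Lemma~\ref{lem:gain}. Theorem~\ref{th:ctr} gives a controller of the stated order. This order is at most $n$, because $\rank\Gamma\le\rank\Psi+\rank\Phi$.

{\bf(Only if).} Take a solution of any order, and a minimal dissipative realization of its closed-loop transfer function. Apply Lemma~\ref{lem:nec} and then Lemma~\ref{lem:onlyif}.
\end{proof}

Condition {\bf(i)}, written for the pair $(\cX,0)$ in place of $(\cS_g^\star,\cV_g^\star)$, is the non-strict version of the LMIs of \cite{GA,IS}. The next two examples, both for Problem~\ref{p1}, show that this version is neither necessary nor sufficient.

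\begin{example}
Let $\dot x=-x+u$, $y=w_2$ and $z=x+w_1$. The controller $u=0$ solves the problem. For the pair $(\cX,0)$, the inequality $\Delta_R\ge0$ requires $(2X-1)x^2-2xw_1\ge0$ for all $x$ and $w_1$, which is impossible.
\end{example}

\begin{example}
For $\kappa\in\R$, consider
\[
\dot x_1=-x_1+w,\quad \dot x_2=-x_2+u,\quad y=w-x_1,\quad z=\kappa x_1-x_2+u+(1-\kappa)w.
\]
The achievable transfer functions are $T(s)=1-\frac{\kappa s}{s+1}+\frac{s^2}{(s+1)^2}\,c(s)$, with $c$ stable and proper. They all satisfy $T(0)=1$, and they include $1-\kappa s/(1+s/\varepsilon)$ for every $\varepsilon>0$. Hence $\gamma^\star=1$ for every $\kappa$. For the pair $(\cX,0)$, condition {\bf(i)} holds for every $\kappa$, even with $W>0$. Indeed, it suffices to take $a$ large in
\[
x^\top Xx=a(x_1^2+x_2^2)-2x_1x_2,\qquad \pi^\top Y\pi=a(\pi_2^2+\rho^2)-2\pi_2\rho,\qquad \rho=\pi_1+\kappa\pi_2.
\]

Now apply Theorem~\ref{th:main}. We can take $S=\smat{1\\ 0}$ and $Q=\mat{-\kappa&1}$, with
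\[
(R_0,R_1,R_w,R_z)=(1,0,1,1),\qquad (L_0,L_1,L_z,L_w)=(-1,0,1,1).
\]
Thus $\Delta=0$, $W=\smat{Y&-\kappa\\ -\kappa&X}$ and $\Omega_w=\Omega_z=\mat{1&1}$. For $\eta=\smat{-1\\ 1}$ we have $\Omega_w\eta=0$ and $\Xi_-\eta=\Xi_+\eta=\frac1{\sqrt2}\smat{1\\ 1}$. Hence (\ref{eq:stab}) forces $W\smat{1\\ 1}=0$, that is, $X=Y=\kappa$. Conversely, for $\kappa\ge0$ these values are feasible with $Z=0$. The infimum is therefore attained if and only if $\kappa\ge0$. For $\kappa>0$ the order (\ref{eq:order}) is one, and $T(s)=(2-\kappa s)/(2+\kappa s)$ is optimal. For $\kappa<0$ the conclusion can be checked directly, since $T(0)=1$ and $T'(0)=-\kappa>0$.
\end{example}

\section{Solution with an arbitrary matrix $D_y$}
When $D_y\ne0$, the model must also have a gain such that $I+KD_y$ is non-singular. In the strict problem this is achieved by perturbing the controller. In the non-strict problem there may be no room for a perturbation.

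\begin{example}
Consider Problem~\ref{p1} for the static plant $z=\smat{w\\ w+u}$, $y=w+D_yu$. The bound holds if and only if the transfer function of (\ref{eq:ctr}) is the constant $-1$. The problem is solvable for $D_y=0$, so {\bf(i)} and {\bf(ii)} are feasible. It is not solvable for $D_y=1$, because then $1+KD_y=0$.
\end{example}

We show that a well-posed gain can be sought among dissipative models which need not be stable. Let $I_Y=\smat{I_k\\ 0}$ and $I_X=\smat{0\\ I_\ell}$, both with $k+\ell$ rows. Introduce unknowns $K$ and $\Theta=\smat{\Theta_{11}&\Theta_{12}\\ \Theta_{21}&\Theta_{22}}$, where $\Theta_{11}$ has the size of $W$ and $\Theta_{22}\in\R^{r\times q}$. Consider the following conditions.
\begin{description}
\item[(iii)] The equations
\begin{equation}\label{eq:theta}
\begin{gathered}
\Theta\mat{I_XR_0\\ R_w}=\mat{WI_XR_1\\ R_z},\qquad
\Theta^\top\mat{I_YL_0\\ L_z}=\mat{WI_YL_1\\ L_w},\\
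\diag(I_Y^\top,I)\,\Theta\,\diag(I_X,I)=P_K
\end{gathered}
\end{equation}
hold, the image of $\Theta_0=\mat{\Theta_{11}&\Theta_{11}^\top&\Theta_{12}&\Theta_{21}^\top}$ lies in $\im W$, and
\begin{equation}\label{eq:diss}
\sigma(w,z)\ \ge\ \begin{cases}v_1^\top W^\dagger v_1-v_0^\top Wv_0&\text{in discrete time},\\ 2v_0^\top v_1&\text{in continuous time},\end{cases}
\end{equation}
whenever $\smat{v_1\\ z}=\Theta\smat{v_0\\ w}$.
\item[(iv)] $I+KD_y$ is non-singular.
\end{description}
Condition {\bf(iii)} is a system of linear equations and LMIs, jointly in $X,Y,\Theta,K$. Indeed, given $W\ge0$, the image condition says that $\smat{W&\Theta_0\\ \Theta_0^\top&\tau'I}\ge0$ for some scalar $\tau'$. The only terms of (\ref{eq:diss}) that are not affine in the unknowns are $|z|^2$ and $v_1^\top W^\dagger v_1$, and both are removed by Schur complements.

\begin{theorem}\label{th:wp}
Problem~\ref{p1} (respectively, Problem~\ref{p2}) is solvable if and only if {\bf(i)}--{\bf(iii)} have a solution which satisfies {\bf(iv)}. In this case there is a solution of order (\ref{eq:order}).
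\end{theorem}
\begin{proof}
{\bf(If).} Factor $W=\Gamma^\top\Gamma$ as in Lemma~\ref{lem:if}. That lemma gives a stable dissipative model $(M_1,\Phi,\Psi)$. Let $K_1$ be one of its gains.

Since $\im W=\im\Gamma^\top$, the image condition in {\bf(iii)} gives $\Theta=\diag(\Gamma^\top,I)\,M_0\,\diag(\Gamma,I)$ for some realization $M_0$. We have $\Gamma I_Y=\Psi^\top$ and $\Gamma I_X=\Phi$, and $\Gamma^\top$ is injective. Hence (\ref{eq:theta}) says that $(M_0,\Phi,\Psi)$ is a model with gain $K$. Moreover, $\Gamma$ is surjective and $\Gamma W^\dagger\Gamma^\top=I$, so (\ref{eq:diss}) says that $M_0$ is dissipative.

For $t\in[0,1]$, let $M_t=(1-t)M_0+tM_1$ and $K_t=(1-t)K+tK_1$. Then $(M_t,\Phi,\Psi)$ is a model with gain $K_t$. It is dissipative, because $\delta$ is convex in $\xi_1$ and $\sigma$ is concave in $z$. The polynomial $\det(I+K_tD_y)$ does not vanish at $t=0$, so it has finitely many zeros.

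We claim that $M_t$ is stable for all but finitely many $t\in(0,1]$. Let $\mathcal A_t$ be its state matrix, and define the symmetric matrix $\Pi_t$ by $\xi^*\Pi_t\xi=-\delta(\xi,\mathcal A_t\xi)$. Dissipativity with $w=0$ gives $\Pi_t\ge0$. Convexity of $\delta$ gives
\[
\Pi_t\ge(1-t)\Pi_0+t\Pi_1\ge t\Pi_1.
\]
If $\mathcal A_t\xi=\lambda\xi$ with $\xi\ne0$, then $\xi^*\Pi_t\xi$ equals $(1-|\lambda|^2)|\xi|^2$ in discrete time and $-2\operatorname{Re}\lambda\,|\xi|^2$ in continuous time. Hence $\lambda\notin\Cg$ if and only if $\Pi_t\xi=0$. Since $\mathcal A_1$ is stable, the pair $(\Pi_1,\mathcal A_1)$ is observable by the Hautus test. The observability matrix of $(\Pi_1,\mathcal A_t)$ is polynomial in $t$, so this pair is observable for all but finitely many $t$. For such $t>0$, no eigenvector of $\mathcal A_t$ lies in $\ker\Pi_t\subseteq\ker\Pi_1$. This proves the claim.

Choose $t$ outside the two finite exceptional sets, and apply Theorem~\ref{th:ctr} to $(M_t,\Phi,\Psi)$.

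{\bf(Only if).} By Lemma~\ref{lem:nec}, a solution yields a stable dissipative model $(M,\Phi,\Psi)$ with a gain $K$ that satisfies {\bf(iv)}. Define $\Gamma,X,Y$ by (\ref{eq:gram}). Lemma~\ref{lem:onlyif} gives {\bf(i)} and {\bf(ii)}. Let $\Theta=\diag(\Gamma^\top,I)\,M\,\diag(\Gamma,I)$. The image condition holds by construction, and (\ref{eq:theta}) follows from (M2), (M3) and (\ref{eq:gain}). Finally, (\ref{eq:diss}) follows from the dissipativity of $M$ and from $\Gamma W^\dagger\Gamma^\top\le I$.
\end{proof}

\begin{remark}
The stability certificate $(Z,\tau)$ and the well-posedness certificate $(\Theta,K)$ are linked only through $X$ and $Y$. The solution set of {\bf(i)}--{\bf(iii)} is convex and does not depend on $D_y$. On this set, $\det(I+KD_y)$ either vanishes identically or is non-zero on a relatively open subset of full measure. Thus {\bf(iv)} is decided by one generic solution of the LMIs.
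\end{remark}

\begin{corollary}
Let $\gamma^\star$ be the infimum of $\|T\|_\infty$ over all stabilizing controllers.
\begin{enumerate}
\item If $\gamma^\star>0$, the infimum is attained if and only if {\bf(i)}--{\bf(iv)} can be satisfied for Problem~\ref{p1} with $E,D_z,G_z$ divided by $\gamma^\star$.
\item If the infimum is attained, it is attained by a controller of order at most $n$.
\item For plants with rational data, it is decidable whether the infimum is attained.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\gamma^\star>0$, the first two statements follow from Theorem~\ref{th:wp}. If a stabilizing controller achieves $T=0$, Lemma~\ref{lem:nec} gives a model of order zero, and Theorem~\ref{th:ctr} gives a controller of order $n$; this case is known from \cite{SW}. It follows that the set of levels $\gamma\ge0$ for which $\|T\|_\infty\le\gamma$ is achievable does not change if the order is limited to $n$. With this limit, the set is defined by a first-order formula over the reals. The Tarski--Seidenberg procedure decides whether it has a least element.
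\end{proof}

\begin{remark}
In continuous time, let $q=r$, $D_z=0$ and $G_z=0$. A stable $T$ is negative imaginary if $j\bigl(T(j\omega)-T(j\omega)^*\bigr)\ge0$ for all $\omega>0$. Equivalently, $sT(s)$ satisfies the inequality of Problem~\ref{p2}. Since $sT(s)$ is the transfer function from $w$ to $\dot z$, we may apply Theorem~\ref{th:wp} with $(E,D_z,G_z)$ replaced by $(EA,EB,EH)$. This gives necessary and sufficient conditions for an internally stable, negative imaginary closed loop, with no strictness or minimality requirement; compare \cite{DP}.
\end{remark}

\section*{Concluding remarks}
We have solved the non-strict $H_\infty$ and positive real output feedback problems for arbitrary plants, within the class of finite-dimensional time-invariant controllers. Passing to $\cS_g^\star$ and $\cX/\cV_g^\star$ makes the classical inequalities necessary. Adding (\ref{eq:stab}) makes them sufficient, up to well-posedness, which is certified separately. Controllers of order greater than $n$ are never needed. The conditions require the eigenspace computations that define $\cS_g^\star$ and $\cV_g^\star$. They are exact statements about LMIs which may have no strictly feasible point, and we have not addressed their numerical solution.

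\section*{Appendix: contractive completions}
We use Parrott's theorem \cite{Par,DKW} in the following form. Let $\mathcal H_0\subseteq\mathcal H$ and $\mathcal K_0\subseteq\mathcal K$ be subspaces of Euclidean spaces. Let $N_1:\mathcal H_0\to\mathcal K$ and $N_2:\mathcal K_0\to\mathcal H$ be linear maps with $g^\top N_1h=(N_2g)^\top h$ for all $h\in\mathcal H_0$ and $g\in\mathcal K_0$. Then there is $N:\mathcal H\to\mathcal K$ such that $N$ extends $N_1$, $N^\top$ extends $N_2$, and $\|N\|=\max\{\|N_1\|,\|N_2\|\}$.

\begin{lemma}\label{lem:par}
Let $a_\mp$ and $b_\mp$ be matrices such that $b_-^\top a_+=b_+^\top a_-$ and
\[
\Delta_a=a_-^\top a_--a_+^\top a_+\ge0,\qquad \Delta_b=b_-^\top b_--b_+^\top b_+\ge0.
\]
Define $\cF=\{(b_+\beta+a_-\alpha,\ b_-\beta+a_+\alpha):\ \beta\in\ker\Delta_b,\ \alpha\in\ker\Delta_a\}$.

{\rm(a)} If a contraction $N$ satisfies (\ref{eq:int}), then $Nh=g$ and $N^\top g=h$ for all $(h,g)\in\cF$.

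{\rm(b)} There is a contraction $N$ which satisfies (\ref{eq:int}) and for which $|Nh|=|h|$ implies $(h,Nh)\in\cF$. The same implication holds for complex $h$, with $\cF$ complexified.
\end{lemma}
\begin{proof}
(a) If $N$ is a contraction and $|Nh|=|h|$, then $N^\top Nh=h$. For $\alpha\in\ker\Delta_a$ this applies to $h=a_-\alpha$, and it gives $N^\top a_+\alpha=a_-\alpha$. In the same way, $Nb_+\beta=b_-\beta$ for $\beta\in\ker\Delta_b$. Together with (\ref{eq:int}), these identities prove (a).

(b) The maps $a_-\alpha\mapsto a_+\alpha$ and $b_-\beta\mapsto b_+\beta$ are well-defined contractions on $\im a_-$ and $\im b_-$. By Parrott's theorem, some contraction $N_0$ satisfies (\ref{eq:int}). Let $\cF_-$ and $\cF_+$ be the projections of $\cF$ on its two components. By (a) we have $N_0=O\oplus N'$, where $O$ maps $\cF_-$ isometrically onto $\cF_+$, and $N'$ maps $\cF_-^\perp$ into $\cF_+^\perp$.

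Let $a'_-$ be the component of $a_-$ in $\cF_-^\perp$, and let $b'_-$ be the component of $b_-$ in $\cF_+^\perp$. Since $O$ is isometric,
\[
|a'_-\alpha|^2-|N'a'_-\alpha|^2=\alpha^\top\Delta_a\alpha.
\]
If this quantity vanishes, then $a_-\alpha\in\cF_-$, so that $a'_-\alpha=0$. Hence the restriction of $N'$ to $\im a'_-$ has norm less than one. Likewise, the restriction of $N'^\top$ to $\im b'_-$ has norm less than one. A second application of Parrott's theorem gives $N'':\cF_-^\perp\to\cF_+^\perp$ with $\|N''\|<1$, $N''a'_-=N'a'_-$ and $N''^\top b'_-=N'^\top b'_-$. Then $N=O\oplus N''$ satisfies (\ref{eq:int}), and it preserves the norm only on $\cF_-$.
\end{proof}

\end{document}
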